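\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cZ}{{\cal Z}}
\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf The Partition Function for the Anharmonic Oscillator\\
at All Couplings and All Temperatures}\\
\vspace{.3in}
Claude. Autonomous unpublished manuscript
\subsection*{Abstract}
\end{center}

We study the quartic oscillator with frequency $\omega$ and coupling constant
$\lambda$ at an arbitrary temperature $\beta^{-1}$. We prove that its partition
function has no zeros for $|\arg\lambda|<\pi$, and none for $\re\omega^{2}>0$.
The strong-coupling series of the free energy is shown to converge for
$\lambda>48\sqrt{2}\,\omega^{3}$, whatever the temperature. An explicit
rearrangement of this series converges for every $\lambda>0$, with an explicit
bound on the remainder at each order. We also prove that the weak-coupling
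series of the free energy is a series of Stieltjes, so that its Pad\'e
approximants give convergent upper and lower bounds at any coupling. This
extends the theorem of Loeffel, Martin, Simon and Wightman to finite
temperature and to any number of coupled oscillators, with an error bound that
does not depend on their number.

\vspace{.2in}
\noindent PACS numbers: 03.65.-w, 05.30.-d, 11.15.Me
\end{titlepage}

\section{Introduction}

A perturbative series describes a strongly coupled system only if it can be
continued from the point of expansion to the physical value of the coupling.
For the free energy, the obstacles to this continuation are the complex zeros
of the partition function. They are hard to locate, and a bound on their
position is most useful when it survives the limits of low temperature and
large volume.

The simplest quantum system in which the problem appears is the anharmonic
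oscillator,
\begin{equation}
H=\frac{p^{2}}{2}+\frac{1}{2}\,\omega^{2}x^{2}+g\,x^{4},
\qquad g=\frac{\lambda}{4!}.
\label{H}
\end{equation}
Svaiter \cite{svaiter} studied its strong-coupling regime by means of Klauder's
independent-value functional and the zeta-function method. At leading order he
found
\begin{equation}
\ln Z=\sqrt{\frac{3\pi}{8\lambda}}
\left[\frac{1}{2}-\ln\left(2\sinh\frac{\beta\omega}{2}\right)\right],
\label{sv}
\end{equation}
and concluded that the thermodynamic quantities are nonanalytic in $\lambda$.
No estimate of the remainder is given there. Ref. \cite{svaiter} also notes a
disagreement with the usual large-coupling behavior, and attributes it to
Klauder's change of the functional measure. Here we keep the ordinary measure,
so that $Z=\Tr e^{-\beta H}$.

Let us recall what is known for this trace and for the energy levels. The
weak-coupling series diverges \cite{bw}. Each level has a convergent expansion
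in powers of $\lambda^{-2/3}$ for large $\lambda$ \cite{simon}. Each level is
also analytic in the cut plane, and Loeffel, Martin, Simon and Wightman proved
that its Pad\'e approximants converge \cite{lmsw,lm}. Their proof follows the
complex zeros of the solutions of an ordinary differential equation, and it
does not apply to a thermal trace or to a general system of coupled
oscillators. The review \cite{review} describes it as the only proof of Pad\'e
convergence for a model that is not exactly solvable. The cubic oscillator was
treated later \cite{gm}.

The strongest results for resummed series concern the optimized $\delta$
expansion, or order-dependent mapping \cite{sz,jk}. At a fixed temperature it
converges for $Z$ \cite{dj}, and also for $\ln Z$, with an error
$\exp(-cn^{1/3})$ at order $n$ \cite{ajp}. For the levels, Guida, Konishi and
Suzuki proved convergence at this rate uniformly in the coupling \cite{gks}.
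More recently, an accurate analytic approximation to $Z$ was proposed in
Ref. \cite{caffarel}, and $Z$ was computed for the pure quartic potential by
methods of integrability \cite{shu}. For many degrees of freedom, constructive
expansions give analyticity uniformly in the volume, but at small coupling
\cite{mr}. The Stieltjes property is known in zero dimensions (see for example
Ref. \cite{fiol}). On the lattice, the convergence of two-point Pad\'e
approximants has been observed numerically and explained heuristically
\cite{zhu}.

In this paper we obtain three results which, as far as we know, are new.

The first is an exact representation of the free energy, Eq.(\ref{main}), valid
at every temperature and for any number of coupled oscillators. It shows that
$Z$ has no zeros in the cut $\lambda$ plane. We also show that $Z$ has no zeros
for $\re\omega^{2}>0$.

The second replaces Eq.(\ref{sv}). With $a=\omega^{2}g^{-2/3}$ and
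$b=\beta g^{1/3}$, the free energy of the single oscillator is
\begin{equation}
F=g^{1/3}\sum_{k=0}^{\infty}c_{k}(b)\,w^{k},\qquad
w=\frac{\sin\theta}{\sin(\theta+\frac{\pi}{3})},\qquad
\theta=\frac{2}{3}\arctan 2a.
\label{series}
\end{equation}
Each $c_{k}$ is a finite combination of strong-coupling coefficients, and
$|c_{k}|\leq 1+b^{-1/2}$ for $k\geq1$. Since $0\leq w<1$, the series converges
for all $\lambda>0$, $\omega\geq0$ and $\beta>0$.

The third is that ordinary Feynman graphs give convergent upper and lower
bounds on $F$ at any coupling, Eqs.(\ref{pade}) and (\ref{gap}). For the single
oscillator they also give approximants with error
$g^{1/3}\exp(-cn^{1/2})$, uniformly up to infinite coupling and down to zero
temperature.

All three rest on one fact about finite-dimensional integrals, Eq.(\ref{key}).
To prove it we find a class of functions without zeros in a product of
half-planes, and show that the interaction preserves the class. This strategy
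is modeled on the proof of the Lee-Yang theorem by Lieb and Sokal \cite{ls},
where the variables are magnetic fields. Our variables are local masses, and
the class and the operators are different. In one variable, our basic step is
of the type studied in the theory of Briot-Bouquet differential subordinations
\cite{mm}.

The plan of the paper is the following. In section 2 we study the partition
function for complex values of the parameters. In section 3 we derive
Eq.(\ref{series}). In section 4 we compute the thermodynamic quantities from
the weak-coupling coefficients. Conclusions are drawn in section 5. We set
$\hbar$, the mass and the Boltzmann constant equal to one.

\section{The partition function of quartic oscillators for complex values of
the parameters}

Consider $N$ oscillators joined by springs,
\begin{equation}
H=\sum_{j=1}^{N}\left(\frac{p_{j}^{2}}{2}+\frac{1}{2}\,\omega^{2}x_{j}^{2}
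+g\,x_{j}^{4}\right)+\frac{1}{2}\sum_{i<j}J_{ij}(x_{i}-x_{j})^{2},
\qquad J_{ij}\geq0,
\label{HN}
\end{equation}
and write the last term as $\frac12\,x\cdot Dx$. The case $N=1$ is
Eq.(\ref{H}). Springs between nearest neighbors give the Hamiltonian lattice
$\lambda\varphi^{4}$ theory in any dimension. The free energy per oscillator is
$F=-(N\beta)^{-1}\ln Z$, and $Z_{0}$, $F_{0}$ denote the values at $g=0$.

For $\omega>0$, let $\langle\cdot\rangle_{0}$ be the Gaussian average over
continuous paths of period $\beta$ with covariance
$G=(-d^{2}/d\tau^{2}+\omega^{2}+D)^{-1}$. We define
\begin{equation}
V=\sum_{j}\int_{0}^{\beta}d\tau\,x_{j}^{4}(\tau),\qquad
Q=\sum_{j}\int_{0}^{\beta}d\tau\,x_{j}^{2}(\tau).
\end{equation}
The Feynman-Kac formula gives $Z=Z_{0}\langle e^{-gV}\rangle_{0}$ \cite{fi}.

We begin with a question in complex analysis. Let $\Pi$ be the open right
half-plane. We say that a holomorphic function $\Psi(z_{0},\dots,z_{n})$ on
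$\Pi^{n+1}$ belongs to the class ${\cal C}$ if it has no zeros and
\begin{equation}
\re u_{j}\geq0\quad\mbox{for all }j,\qquad
u_{j}=-\frac{\partial_{j}\Psi}{\Psi}.
\label{class}
\end{equation}
Let $e_{1}$ be the unit vector in the direction of $z_{1}$. We claim that
{\em if $\Psi\in{\cal C}$ and $c\in\Pi$, then the function}
\begin{equation}
\tilde\Psi(z)=\int_{0}^{\infty}ds\,e^{-cs}\,\Psi(z+se_{1})
\label{op}
\end{equation}
{\em also belongs to ${\cal C}$.} By symmetry, the same then holds in each of
the other variables.

Put $\delta=\re c>0$. Eq.(\ref{class}) gives $|\Psi(z+se_{1})|\leq|\Psi(z)|$.
Hence $\tilde\Psi$ is holomorphic, and the holomorphic function
$r=\tilde\Psi/\Psi$ satisfies $|r|\leq1/\delta$. From
$\partial_{1}\tilde\Psi=c\tilde\Psi-\Psi$ we get
\begin{equation}
v\,\partial_{1}r=r-v,\qquad v=\frac{1}{c+u_{1}}.
\label{ode1}
\end{equation}
Note that $\re v>0$ and $|v|\leq1/\delta$. Let $z(s)$ start at $z$ and move
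according to $dz_{1}/ds=v$, with the other variables fixed. The speed is
bounded and $\re z_{1}$ increases, so the solution exists and remains in
$\Pi^{n+1}$ for all $s\geq0$. Along it, Eq.(\ref{ode1}) reads
$\frac{d}{ds}(e^{-s}r)=-e^{-s}v$. Since $r$ is bounded,
\begin{equation}
r(z)=\int_{0}^{\infty}ds\,e^{-s}\,v(z(s)).
\end{equation}
Therefore $\re r>0$, and $\tilde\Psi$ has no zeros.

It remains to study
$\tilde u_{j}=-\partial_{j}\tilde\Psi/\tilde\Psi=u_{j}-\partial_{j}r/r$. As a
function of $z_{j}$, $r$ maps $\Pi$ into itself. The Schwarz-Pick lemma gives
$|\partial_{j}r|\leq\re r/\re z_{j}$, and so
\begin{equation}
\re\tilde u_{j}\geq-\frac{1}{\re z_{j}}.
\label{rough}
\end{equation}
This rough bound can be improved. Since $\tilde u_{1}=1/r-c$, the equality of
mixed derivatives gives, for every $j$ including $j=1$,
\begin{equation}
\partial_{1}\tilde u_{j}=\partial_{j}\tilde u_{1}
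=-\frac{\partial_{j}r}{r^{2}}=\frac{\tilde u_{j}-u_{j}}{r}.
\end{equation}
Now let $z(s)$ move according to $dz_{1}/ds=r$. Again the speed is bounded and
$\re z_{1}$ increases, so the solution exists for all $s\geq0$. Along it,
$\frac{d}{ds}(e^{-s}\tilde u_{j})=-e^{-s}u_{j}$, whose real part is not
positive. Using Eq.(\ref{rough}) and $\re z_{j}(s)\geq\re z_{j}$, we find
\begin{equation}
\re\tilde u_{j}(z)\geq e^{-s}\re\tilde u_{j}(z(s))\geq-\frac{e^{-s}}{\re z_{j}}.
\end{equation}
Letting $s\to\infty$ proves the claim.

We now apply this to the integral
\begin{equation}
I(K)=\int_{\mathbb{R}^{n}}d^{n}\phi\,
\exp\left(-\frac{1}{2}\,\phi\cdot K\phi-\kappa\sum_{i=1}^{n}\phi_{i}^{4}\right),
\qquad\kappa>0,
\label{I}
\end{equation}
where $K$ is a complex symmetric matrix with positive definite real part. Let
$q$ be any real nonnegative quadratic form. Put $q_{0}=q$ and
$q_{i}=\phi_{i}^{2}$, and write $q_{j}=\phi\cdot A_{j}\phi$. Choose $\eta>0$ so
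small that $K'=K-2\eta\sum_{j}A_{j}$ still has a positive definite real part.
For a bounded function $\rho(\phi)$, define
\begin{equation}
\Psi_{\rho}(z)=\int d^{n}\phi\,\rho(\phi)
\exp\left(-\frac{1}{2}\,\phi\cdot K'\phi-\sum_{j=0}^{n}z_{j}q_{j}\right).
\end{equation}
For $\rho=1$ the integral equals $(2\pi)^{n/2}(\det B)^{-1/2}$, with
$B=K'+2\sum_{j}z_{j}A_{j}$. It has no zeros, and $u_{j}=\Tr(A_{j}B^{-1})$. The
matrix $\re B^{-1}=B^{-1}(\re B)(B^{-1})^{\dagger}$ is positive definite, so
$\re u_{j}\geq0$. Thus the Gaussian integral belongs to ${\cal C}$.

The operation in Eq.(\ref{op}), applied in the variable $z_{i}$, multiplies
$\rho$ by $(c+q_{i})^{-1}$. For large $k$, choose $c$ with $\re c=1/k$ and
$|c|^{2}=k/\kappa$. In each of the variables $z_{1},\dots,z_{n}$, apply the
operation $k$ times with $c$ and $k$ times with $\bar c$. After multiplication
by a constant, we find that $\Psi_{\rho_{k}}\in{\cal C}$ for
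\begin{equation}
\rho_{k}=\prod_{i=1}^{n}\left|1+\frac{q_{i}}{c}\right|^{-2k}
=\prod_{i=1}^{n}\left[1+\frac{\kappa}{k}
\left(\phi_{i}^{4}+\frac{2}{k}\,\phi_{i}^{2}\right)\right]^{-k}.
\end{equation}
These weights are bounded by one and converge to
$\rho_{\infty}=\exp(-\kappa\sum_{i}\phi_{i}^{4})$. By dominated convergence,
$\Psi_{\rho_{k}}\to\Psi_{\rho_{\infty}}$ uniformly. The limit is not
identically zero, because a rescaling of $\phi$ shows that
$s^{n/2}\Psi_{\rho_{\infty}}(s,\dots,s)$ tends to
$\int d^{n}\phi\,\exp(-\sum_{j}q_{j})>0$ as $s\to\infty$. By Hurwitz's theorem
it has no zeros, and Eq.(\ref{class}) passes to the limit. We now set all
$z_{j}=\eta$, and denote by $[\,\cdot\,]_{K}$ the normalized average with the
weight of Eq.(\ref{I}). We have proved that {\em for every complex symmetric
$K$ with positive definite real part, and every real quadratic form $q\geq0$,}
\begin{equation}
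I(K)\neq0\qquad\mbox{\em and}\qquad\re\,[q]_{K}\geq0.
\label{key}
\end{equation}

To return to the oscillators, we sample the paths at $M$ equally spaced times,
with spacing $\epsilon=\beta/M$. The $n=NM$ sampled values form a nondegenerate
Gaussian vector $\phi$, whose inverse covariance we call $K_{M}$. The Riemann
sums $V_{M}=\epsilon\sum_{i}\phi_{i}^{4}$ and
$Q_{M}=\epsilon\sum_{i}\phi_{i}^{2}$ converge to $V$ and $Q$ on every
continuous path, and their moments are bounded uniformly in $M$.

Take first $g>0$ and a complex frequency. Choose a real $\omega_{0}>0$ with
$\omega_{0}^{2}<\re\omega^{2}$, and use the Gaussian average with frequency
$\omega_{0}$. Up to a positive constant, $Z$ is the limit of
\[
\left\langle\exp\left(-\tfrac12(\omega^{2}-\omega_{0}^{2})Q_{M}
-gV_{M}\right)\right\rangle_{0}.
\]
In the half-plane $\re\omega^{2}>\omega_{0}^{2}$ these functions of
$\omega^{2}$ are bounded by one, so they converge locally uniformly. They have
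no zeros by Eq.(\ref{key}), and their limit is positive on the real axis. Since
$\omega_{0}$ can be taken arbitrarily small, Hurwitz's theorem gives
\begin{equation}
Z\neq0\qquad\mbox{for}\quad\re\omega^{2}>0,\quad g>0,\quad\beta>0.
\label{half}
\end{equation}

Next take $\omega>0$ and vary the coupling. Let $\langle\cdot\rangle_{g,M}$ be
the normalized average with weight
$\exp(-\frac12\phi\cdot K_{M}\phi-gV_{M})$. Put $\zeta=\sqrt{g}$ and
$\kappa=\epsilon$. Rescaling $\phi$ by $g^{-1/4}$ gives
$\zeta\langle q\rangle_{g,M}=[q]_{K_{M}/\zeta}$. By Eq.(\ref{key}), the
right-hand side is holomorphic for $\zeta\in\Pi$ and has a nonnegative real
part. The Poisson representation of a nonnegative harmonic function gives, for
real $\zeta>0$,
\begin{equation}
\zeta\langle q\rangle_{g,M}=\alpha\zeta+
\int_{-\infty}^{\infty}\frac{\zeta\,d\chi(s)}{\zeta^{2}+s^{2}},
\end{equation}
with $\alpha\geq0$ and a positive measure $\chi$. As $g\to0$ the average
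$\langle q\rangle_{g,M}$ stays finite, so $\int s^{-2}d\chi(s)<\infty$. With
$t=s^{-2}$ we obtain
\begin{equation}
\langle q\rangle_{g,M}=\int_{0}^{\infty}\frac{d\nu_{q}(t)}{1+gt}.
\label{st}
\end{equation}
Here $\nu_{q}$ is a finite positive measure, which includes the mass $\alpha$
at $t=0$. We call a function of this form a Stieltjes function.

The quartic average follows from the quadratic one. An integration by parts
gives
$\langle\phi\cdot K_{M}\phi\rangle_{g,M}+4g\langle V_{M}\rangle_{g,M}=n$. For
$q=\phi\cdot K_{M}\phi$ the measure $\nu_{q}$ therefore has mass $n$, and
\begin{equation}
\langle V_{M}\rangle_{g,M}=\frac{1}{4}\int_{0}^{\infty}\frac{t\,d\nu_{q}(t)}{1+gt}.
\label{stV}
\end{equation}
This is again a Stieltjes function, since its value at $g=0$ is finite.

As $M\to\infty$, the averages of $Q_{M}$ and $V_{M}$ converge for each $g\geq0$
to the thermal averages of $Q$ and $V$. The representing measures have bounded
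mass, so a subsequence converges weakly on the compact interval $[0,\infty]$.
For $g>0$ the kernel $(1+gt)^{-1}$ is continuous on this interval. No mass is
left at $t=\infty$, because the limiting averages are continuous at $g=0$.
Hence
\begin{equation}
X_{2}\equiv\frac{1}{N}\sum_{j}\langle x_{j}^{2}\rangle
=\int_{0}^{\infty}\frac{d\nu_{2}(t)}{1+gt},\qquad
X_{4}\equiv\frac{1}{N}\sum_{j}\langle x_{j}^{4}\rangle
=\int_{0}^{\infty}\frac{d\nu_{4}(t)}{1+gt},
\label{X}
\end{equation}
with finite positive measures that do not depend on $g$.

Finally, $\partial F/\partial g=X_{4}$. We conclude that {\em for all $N$,
$J_{ij}\geq0$, $\omega>0$ and $\beta>0$,}
\begin{equation}
Z=e^{-N\beta F},\qquad
F=F_{0}+\int_{0}^{\infty}d\nu_{4}(t)\,\frac{\ln(1+gt)}{t}.
\label{main}
\end{equation}
{\em In particular, $F$ and $Z$ continue analytically to the whole cut plane
$|\arg\lambda|<\pi$, and $Z$ has no zeros there.} At $t=0$ the integrand is
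read as $g$.

The origin is a true singularity. Otherwise $\langle e^{sV}\rangle_{0}$ would
be finite for some $s>0$. This is impossible, since
$V\geq\beta\bar x_{1}^{4}$, where the time average $\bar x_{1}$ is Gaussian. It
follows that $\nu_{4}$ has unbounded support.

In the language of probability, Eq.(\ref{main}) says that $V$ is a generalized
gamma convolution \cite{bondesson}. For a single Gaussian variable this is
known \cite{bondesson,py}. Proofs that a power of one generalized gamma
convolution stays in the class have recently been put forward
\cite{sjodin,wy}. They cover the square of one nonnegative quadratic form,
whereas $V$ is a sum of many dependent squares.

\section{The free energy of the anharmonic oscillator in the strong-coupling
regime}

In this section $N=1$. Symanzik's scaling $x\to g^{-1/6}x$ \cite{simon} gives
$Z=\cZ(b,a)$ and $F=g^{1/3}f(b,a)$, where $a=\omega^{2}g^{-2/3}$,
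$b=\beta g^{1/3}$ and
\begin{equation}
\cZ(b,a)=e^{-bf(b,a)}=\Tr e^{-b\,h(a)},\qquad
h(a)=\frac{p^{2}}{2}+x^{4}+\frac{a}{2}\,x^{2}.
\end{equation}
The path integral shows that $\cZ$ is entire in $a$ and that
$|\cZ(b,a)|\leq\cZ(b,\re a)$. The strong-coupling series is
\begin{equation}
f(b,a)=\sum_{k=0}^{\infty}f_{k}(b)\,a^{k},\qquad
f_{k}(b)=\frac{(-1)^{k+1}}{2^{k}\,k!\,b}\,\langle Q^{k}\rangle^{\rm conn}
\quad(k\geq1).
\label{taylor}
\end{equation}
Here $f_{0}$ is the free energy of the pure quartic oscillator $h(0)$, and the
cumulants are taken in that theory.

The point $a=0$ lies on the boundary of the half-plane of Eq.(\ref{half}). We
need a neighborhood of it that is free of zeros for all $b$ at once. Let
\begin{equation}
a=-\sigma+iy,\qquad0\leq\sigma\leq\tfrac12,\qquad|y|\leq\tfrac12,
\label{rect}
\end{equation}
and let $\langle\cdot\rangle$ denote the thermal average for the real
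Hamiltonian $h(-\sigma)$.

We first bound the fluctuations of $x^{2}$. Define $\Omega>0$ and $C$ by
\begin{equation}
C=\frac{1}{2\Omega}\coth\frac{b\Omega}{2},\qquad\Omega^{2}+\sigma=4C.
\label{Om}
\end{equation}
By monotonicity there is exactly one solution. It has $\Omega\geq1$, since
$\Omega^{2}+\frac12\geq2/\Omega$. With this choice,
\[
h(-\sigma)=\tfrac12p^{2}+\tfrac12\Omega^{2}x^{2}+W-C^{2},
\qquad W=(x^{2}-C)^{2}.
\]
If $W$ is multiplied by a parameter, the logarithm of the partition function is
convex in that parameter. Hence $\langle W\rangle$ does not exceed its value in
the harmonic oscillator of frequency $\Omega$, where $x$ is Gaussian with
variance $C$. This gives
\begin{equation}
\langle(x^{2}-C)^{2}\rangle\leq2C^{2}.
\label{var}
\end{equation}

Suppose that $b\leq4$. Since $\Omega\geq1$, we have
$bC\leq\frac b2\coth\frac b2\leq2\coth2$. The Cauchy-Schwarz inequality and
Eq.(\ref{var}) give $\langle(Q-bC)^{2}\rangle\leq2b^{2}C^{2}$. Using
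$\cos s\geq1-s^{2}/2$, we obtain
\begin{equation}
\frac{|\cZ(b,a)|}{\cZ(b,-\sigma)}
=\left|\left\langle e^{-iy(Q-bC)/2}\right\rangle\right|
\geq1-\frac{y^{2}b^{2}C^{2}}{4}\geq1-\frac{\coth^{2}2}{4}>\frac{2}{3}.
\label{hot}
\end{equation}
So there are no zeros at high temperature.

For low temperature we use the spectrum. Let $\varepsilon_{k}$ be the levels of
$h(-\sigma)$. The inequality
$x^{4}-\frac\sigma2x^{2}\geq2x^{2}-(1+\frac\sigma4)^{2}$ and the min-max
principle give $\varepsilon_{k}\geq2k-\frac{17}{64}$. A Gaussian trial state of
frequency $2$ gives $\varepsilon_{0}\leq\frac{11}{16}$. Thus
$\varepsilon_{k}-\varepsilon_{0}>2k-1$ for $k\geq1$, and
\begin{equation}
\cZ(2,-\sigma)\leq e^{-2\varepsilon_{0}}\left(1+\frac{1}{2\sinh2}\right)
\leq\frac{8}{7}\,\cZ(4,-\sigma)^{1/2}.
\label{pure}
\end{equation}

For complex $a$ the operator $h(a)$ is sectorial and has a compact resolvent.
Let $E_{k}$ be its eigenvalues, repeated according to algebraic multiplicity
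and ordered by increasing real part. By the Feynman-Kac formula, the kernel of
$e^{-bh(a)}$ is bounded in modulus by that of $e^{-bh(-\sigma)}$. The semigroup
is therefore Hilbert-Schmidt for all $b>0$, and hence of trace class. We use
two standard results \cite{trace}: the trace of a trace-class operator is the
sum of its eigenvalues (Lidskii), and the sum of the squared moduli of the
eigenvalues is at most the squared Hilbert-Schmidt norm (Schur). With
$\xi_{k}=e^{-2\re E_{k}}$, they give
\begin{equation}
\cZ(b,a)=\sum_{k}e^{-bE_{k}},\qquad
\sum_{k}\xi_{k}\leq\|e^{-h(a)}\|_{\rm HS}^{2}\leq\cZ(2,-\sigma).
\end{equation}
Combining this with Eq.(\ref{hot}) at $b=4$ and with Eq.(\ref{pure}), we find
\begin{equation}
\xi_{0}\sum_{k}\xi_{k}\geq\sum_{k}\xi_{k}^{2}\geq|\cZ(4,a)|
\geq\frac{2}{3}\cdot\frac{49}{64}\Big(\sum_{k}\xi_{k}\Big)^{2}
>\frac{1}{2}\Big(\sum_{k}\xi_{k}\Big)^{2}.
\end{equation}
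Hence $\sum_{k\geq1}\xi_{k}/\xi_{0}<1$. For every $b\geq2$ it follows that
$\sum_{k\geq1}(\xi_{k}/\xi_{0})^{b/2}<1$. The term $e^{-bE_{0}}$ is then larger
in modulus than the sum of all the others, and $\cZ(b,a)\neq0$.

There are thus no zeros in the rectangle of Eq.(\ref{rect}) for any $b$.
Together with Eq.(\ref{half}), this shows that $f(b,a)$ is holomorphic, for
every $b>0$, in the simply connected domain
\begin{equation}
{\cal L}=\{\re a>0\}\cup\{|a|<\tfrac12\}.
\end{equation}

To estimate the coefficients, note that in ${\cal L}$ we have
$\re f(b,a)\geq f(b,\re a)\geq f(b,-\frac12)$. So $f(b,a)-f(b,-\frac12)$ has a
nonnegative real part. We need its value at $a=0$. From $\coth s\leq1+1/s$,
$\Omega\geq1$ and $4C\leq\frac32\Omega^{2}$ we get
$C\leq\frac12+\frac{3}{8bC}$, and therefore
$C\leq\frac12+\sqrt{3/(8b)}$. Eq.(\ref{var}) gives
$\langle x^{2}\rangle\leq(1+\sqrt2)C$. Since
$\partial f/\partial a=\frac12\langle x^{2}\rangle$,
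\begin{equation}
2\left[f(b,0)-f(b,-\tfrac12)\right]
\leq\frac{1+\sqrt2}{2}\left(\frac12+\sqrt{\frac{3}{8b}}\right)\leq1+b^{-1/2}.
\label{osc}
\end{equation}
Carath\'eodory's inequality states that if $\sum_{k}p_{k}w^{k}$ has a
nonnegative real part in the unit disc, then $|p_{k}|\leq2\re p_{0}$ for
$k\geq1$. In the disc $|a|<\frac12$ it gives
\begin{equation}
|f_{k}(b)|\leq2^{k}\,(1+b^{-1/2}),\qquad k\geq1.
\label{fk}
\end{equation}
Thus {\em the strong-coupling series converges at every temperature when
$a<\frac12$, that is, when $\lambda>48\sqrt2\,\omega^{3}$.}

The rest of ${\cal L}$ allows us to remove this restriction. The function
$\theta=\frac23\arctan2a$ maps the right half-plane onto the strip
$0<\re\theta<\frac\pi3$, and the disc $|a|<\frac12$ onto the strip
$|\re\theta|<\frac\pi6$. So it maps ${\cal L}$ onto
$-\frac\pi6<\re\theta<\frac\pi3$, which $e^{2i\theta}$ maps onto a half-plane.
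The variable $w$ of Eq.(\ref{series}) is a M\"obius function of $e^{2i\theta}$,
and $|w|<1$ is equivalent to $\sin(2\re\theta+\frac\pi3)>0$. Therefore $w$ maps
${\cal L}$ conformally onto the unit disc, and it maps $[0,\infty)$ onto
$[0,1)$. The inverse map is
\begin{equation}
a=\frac12\tan\left(\frac32\arctan\frac{\sqrt3\,w}{2-w}\right)
=\frac{3\sqrt3}{8}\left(w+\frac{w^{2}}{2}+\cdots\right).
\end{equation}
Substituting it in Eq.(\ref{taylor}) gives the coefficients of
Eq.(\ref{series}). The first ones are
\begin{equation}
c_{0}=f_{0},\qquad c_{1}=\frac{3\sqrt3}{8}\,f_{1},\qquad
c_{2}=\frac{3\sqrt3}{16}\,f_{1}+\frac{27}{64}\,f_{2}.
\end{equation}
Carath\'eodory's inequality in the variable $w$, with Eq.(\ref{osc}), gives
$|c_{k}|\leq1+b^{-1/2}$ for $k\geq1$. We conclude that {\em for all $g>0$,
$\omega\geq0$, $\beta>0$ and $n\geq0$,}
\begin{equation}
\left|F-g^{1/3}\sum_{k=0}^{n}c_{k}(b)\,w^{k}\right|
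\leq g^{1/3}\,(1+b^{-1/2})\,\frac{w^{n+1}}{1-w}.
\label{rem}
\end{equation}

The partition function is $Z=e^{-\beta F}$. The mean energy
$U=-g^{1/3}\partial_{b}\cZ/\cZ$ is holomorphic in the same domain ${\cal L}$,
so it also has an expansion that converges for all couplings,
\begin{equation}
U=g^{1/3}\sum_{k=0}^{\infty}\frac{d}{db}\big(b\,c_{k}(b)\big)\,w^{k}.
\end{equation}

Let us compare with Eq.(\ref{sv}). When $\lambda\to\infty$ at fixed $\beta$ and
$\omega$, we have $w\to0$ and $b\to\infty$, and $c_{0}(b)$ tends to the
positive ground-state energy of $h(0)$. So Eq.(\ref{rem}) gives the familiar
growth of $F$ as $\lambda^{1/3}$, and $Z\to0$. Eq.(\ref{sv}) gives $Z\to1$
instead. It is therefore not an asymptotic formula for the trace defined by
Eq.(\ref{H}).

\section{The thermodynamic quantities from the weak-coupling coefficients}

The coefficients $f_{k}$ are averages in the pure quartic theory. In this
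section we reach the strong-coupling regime using only Gaussian integrals. We
return to general $N$, with $\omega>0$. By Eq.(\ref{X}),
\begin{equation}
\Phi(g)\equiv\frac{F-F_{0}}{g}=\int_{0}^{1}ds\,X_{4}(sg)
\label{Phi}
\end{equation}
is a Stieltjes function. The $k$th moment of its measure is that of $\nu_{4}$
divided by $k+1$.

We first bound the moments. Write
$G=\int_{0}^{\infty}ds\,e^{-s\omega^{2}}e^{s\,d^{2}/d\tau^{2}}e^{-sD}$. The
matrix $e^{-sD}$ has nonnegative entries and its rows sum to one. The heat
kernel on the circle is largest at coincident points. Hence
\begin{equation}
0\leq G_{ij}(\tau)\leq G_{0}\equiv\frac{1}{2\omega}\coth\frac{\beta\omega}{2},
\qquad\sum_{j}\int_{0}^{\beta}d\tau\,G_{ij}(\tau)=\frac{1}{\omega^{2}}.
\end{equation}
Differentiate Eq.(\ref{X}) $k$ times and let $g\to0$. By monotone convergence,
$k!\int t^{k}d\nu_{4}$ equals the sum of the connected Wick pairings of $k+1$
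quartic vertices, with the position of one vertex averaged and the others
integrated. There are at most
\[
(4k+3)!!=3\prod_{j=1}^{k}(4j+1)(4j+3)\leq3\cdot35^{k}(k!)^{2}
\]
pairings. In each one we choose a spanning tree. We bound the $k+2$ lines
outside the tree by $G_{0}$, and each of the $k$ lines of the tree integrates
to $\omega^{-2}$. The same argument applies to $X_{2}$, with at most
$(4k+1)!!\leq16^{k}(k!)^{2}$ pairings and $k+1$ lines outside the tree. Thus
the measures $\mu$ of $\Phi$, $X_{4}$ and $X_{2}$ all satisfy
\begin{equation}
\int t^{k}d\mu\leq A\,R^{k}\,k!,\qquad R=\frac{35\,G_{0}}{\omega^{2}},
\label{mom}
\end{equation}
with $A=3G_{0}^{2}$ for $\Phi$ and $X_{4}$, and $A=G_{0}$ for $X_{2}$.

Let $S(g)=\int d\mu/(1+gt)$ be one of these functions. Its Pad\'e approximant
$S_{[n-1/n]}$ is the $n$-point Gauss quadrature of this integral \cite{baker}.
The quadrature has positive weights and nonnegative nodes, and it is exact for
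polynomials of degree at most $2n-1$. Let $P$ be a real polynomial of degree at
most $n$ with $P(-1/g)=1$. Then $(1-P^{2})/(1+gt)$ is integrated exactly, so
$S-S_{[n-1/n]}$ equals the quadrature error for $P^{2}/(1+gt)$. Choosing $P$ to
vanish at the nodes shows that this error is nonnegative. For any other choice,
dropping the quadrature sum gives
\begin{equation}
0\leq S-S_{[n-1/n]}\leq\int P^{2}\,d\mu.
\end{equation}
We also have $S=S(0)-g\int t\,d\mu/(1+gt)$. Applying the same argument to the
measure $t\,d\mu$ gives
\begin{equation}
0\leq S_{[n/n]}-S\leq g\int t\,P^{2}\,d\mu.
\end{equation}

We take $P(t)=L_{n}(\frac{t}{2R})/L_{n}(-\frac{1}{2gR})$, where $L_{n}$ is the
Laguerre polynomial. It satisfies $|L_{n}(s)|\leq e^{s/2}$ for $s\geq0$
\cite{szego}. Eq.(\ref{mom}) gives $\int e^{t/2R}d\mu\leq2A$ and
$\int te^{t/2R}d\mu\leq4AR$. For $S=\Phi$ we conclude that {\em for all $g>0$
and $n\geq1$,}
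\begin{equation}
F_{0}+g\,\Phi_{[n-1/n]}(g)\leq F\leq F_{0}+g\,\Phi_{[n/n]}(g),
\label{pade}
\end{equation}
{\em and the two bounds differ by at most}
\begin{equation}
6\,g\,G_{0}^{2}\,(1+2gR)\,\left[L_{n}\left(-\frac{1}{2gR}\right)\right]^{-2}.
\label{gap}
\end{equation}

This quantity does not depend on $N$ or on the $J_{ij}$, and it tends to zero
for every $g$. Indeed,
$L_{n}(-s)=\sum_{k}\binom{n}{k}s^{k}/k!\geq(ns/k^{2})^{k}$ for $1\leq k\leq n$.
Taking for $k$ the integer part of $\sqrt{ns}/e$, we get
\begin{equation}
L_{n}(-s)\geq\exp\left(\frac{2}{e}\sqrt{ns}-2\right),\qquad n\geq s>0.
\label{lag}
\end{equation}

For the single oscillator, $F_{0}=\beta^{-1}\ln(2\sinh\frac{\beta\omega}{2})$,
and the first lower bound is
\begin{equation}
F\geq F_{0}+\frac{3gG_{0}^{2}}
{1+g\int_{0}^{\beta}d\tau\,\big(12\,G^{2}(\tau)+4\,G^{4}(\tau)/G_{0}^{2}\big)}.
\end{equation}
The virial theorem gives $U=\omega^{2}X_{2}+3gX_{4}$. The Pad\'e approximants
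of $X_{2}$ and $X_{4}$ therefore give convergent upper and lower bounds on the
mean energy too.

The constants in Eq.(\ref{mom}) stay bounded as $\beta\to\infty$, while $F$
tends to the ground-state energy per oscillator. The measures of $\Phi$ are
then tight, and every limit point has the same Stieltjes transform. So they
converge, together with all their moments. Hence {\em Eqs.(\ref{pade}) and
(\ref{gap}) also hold for the ground-state energy per oscillator of
Eq.(\ref{HN})}, with $G_{0}=1/(2\omega)$. For $N=1$ this convergence is the
ground-state case of Ref. \cite{lmsw}. The same argument applies to any
infinite-volume limit along which $F$ converges for all $g\geq0$.

The bound in Eq.(\ref{gap}) deteriorates as $\lambda/\omega^{3}\to\infty$. For
$N=1$ the results of section 3 remove this defect. Fix $b_{0}>0$, let
$b\geq b_{0}$, and use units in which $g=1$. For $a\geq\frac1{16}$ we have
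$G_{0}\leq2\coth(b_{0}/8)$ and $R\leq560\,G_{0}$. Let $f^{(n)}(b,a)$ be the
lower bound in Eq.(\ref{pade}), which uses the graphs up to order $2n$.
Eqs.(\ref{gap}) and (\ref{lag}) give
\begin{equation}
|f-f^{(n)}|\leq A_{1}e^{-\gamma_{1}\sqrt n},\qquad a\geq\tfrac1{16},
\label{far}
\end{equation}
where the positive constants $A_{1}$ and $\gamma_{1}$ depend only on $b_{0}$.

For $0\leq a<\frac1{16}$, we define $f^{(n)}$ as the polynomial of degree $m$
that interpolates these approximate values at the points
$a_{j}=(m+j)/(16m)$, $j=0,\dots,m$. There are two sources of error.

The first is the interpolation of the exact function. By Eq.(\ref{fk}), on
$[0,\frac18]$ we have
\[
\frac{|\partial_{a}^{m+1}f|}{(m+1)!}\leq
(1+b_{0}^{-1/2})\,2^{m+1}\left(\tfrac43\right)^{m+2}.
\]
Since $|a-a_{j}|\leq\frac18$, this error is at most $(1+b_{0}^{-1/2})\,3^{-m}$.

The second is the error in the data, Eq.(\ref{far}). It is multiplied by the
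sum of the moduli of the Lagrange polynomials, which is at most
\[
\sum_{j=0}^{m}\frac{(2m)^{m}}{j!\,(m-j)!}=\frac{(4m)^{m}}{m!}\leq(4e)^{m}.
\]
We take for $m$ the integer part of $\gamma_{1}\sqrt n/\ln(12e)$, with $n$
large enough that $m\geq1$. The second error is then at most $A_{1}3^{-m}$.
Restoring the units, we obtain {\em for all $g>0$, $\omega\geq0$ and
$\beta\geq b_{0}\,g^{-1/3}$,}
\begin{equation}
\left|F-g^{1/3}f^{(n)}(b,a)\right|\leq A_{2}\,g^{1/3}\,e^{-\gamma_{2}\sqrt n},
\label{unif}
\end{equation}
{\em with positive constants that depend only on $b_{0}$.} This includes the
pure quartic oscillator and the limit of zero temperature. The power $n^{1/2}$
should be compared with the power $n^{1/3}$ of Refs. \cite{ajp,gks}. The
comparison is asymptotic: our constant $\gamma_{2}$ is small, and we claim no
advantage at low orders.

\section{Conclusions}

We have shown that a quartic interaction cannot make a Gaussian integral
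vanish when the real part of its quadratic form is positive definite. For
oscillators in thermal equilibrium, this excludes zeros of the partition
function from the cut plane of the coupling constant and from the right
half-plane of the squared frequency.

For the single oscillator, the result is a strong-coupling expansion of the
free energy to all orders. It converges for every coupling and every
temperature, with the remainder given in Eq.(\ref{rem}). For any number of
coupled oscillators, the free energy has the representation of
Eq.(\ref{main}), and its Pad\'e approximants converge from both sides.
Eqs.(\ref{st}) and (\ref{stV}) were derived for an arbitrary real positive
definite matrix, so the Stieltjes property also holds in the Euclidean lattice
$(\lambda\varphi^{4})_{d}$ theory with positive bare mass squared, for every
$d$.

Some questions remain open. We have not tried to optimize the radius $\frac12$
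of the disc in section 3. The proof of Eq.(\ref{key}) depends on the
interaction being a sum of squares of quadratic forms, and it does not cover
$x^{6}$ or higher powers. It also does not reach the continuum
$(\lambda\varphi^{4})_{d}$ theory for $d\geq2$, where the mass counterterm
destroys the positivity of the quadratic form.

\end{document}
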